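\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{The number of cycles in $2$-factors of Chv\'atal--Erd\H{o}s graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Chv\'atal--Erd\H{o}s graph is a graph on at least three vertices whose independence number does not exceed its connectivity. Such a graph is Hamiltonian. We study which numbers of cycles occur in its $2$-factors. We prove an interpolation theorem: if a Chv\'atal--Erd\H{o}s graph of large order $n$ has a $2$-factor with $q$ cycles, then it has one with exactly $k$ cycles whenever $1\le k\le q-n^{0.91}$. We also show that, up to an absolute constant factor, the only obstruction to a $2$-factor with exactly $k$ cycles is a shortage of vertex-disjoint cycles. Chen, Gould, Kawarabayashi, Ota, Saito and Schiermeyer conjectured that some order $f(k)$, depending on $k$ alone, forces such a $2$-factor. Our results show that the least such order is $\Theta(k\log k/\log\log k)$. In particular, unlike under Ore's condition, a linear order does not suffice.
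\end{abstract}

\section{Introduction}

All graphs are finite and simple, and logarithms are natural. We write $\alpha(G)$, $\kappa(G)$ and $\delta(G)$ for the independence number, the connectivity and the minimum degree of a graph $G$. A $2$-factor of $G$ is a spanning subgraph whose components are cycles. We call $G$ a \emph{Chv\'atal--Erd\H{o}s graph} if it has at least three vertices and $\alpha(G)\le\kappa(G)$.

Let $\nu(G)$ be the largest number of vertex-disjoint cycles in $G$. If $G$ has a $2$-factor, let $\mu(G)$ be the largest number of cycles in a $2$-factor of $G$. Thus $\mu(G)\le\nu(G)$.

\begin{theorem}[Chv\'atal and Erd\H{o}s \cite{CE}]\label{ce}
Every Chv\'atal--Erd\H{o}s graph is Hamiltonian.
\end{theorem}

Brandt, Chen, Faudree, Gould and Lesniak \cite{BCFGL} showed that Ore's condition for Hamiltonicity forces a $2$-factor with exactly $k$ cycles as soon as the order is at least $4k$. The following analogue was proposed for the weaker condition of Theorem \ref{ce}.

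\begin{conjecture}[Chen, Gould, Kawarabayashi, Ota, Saito and Schiermeyer \cite{CG}]\label{conj}
For every $k\ge1$ there is an integer $f(k)$ such that every Chv\'atal--Erd\H{o}s graph of order at least $f(k)$ has a $2$-factor with exactly $k$ cycles.
\end{conjecture}

Kaneko and Yoshimoto \cite{KY} treated the case $k=2$ for $4$-connected graphs. For general $k$, there is a bound that depends on the independence number through a Ramsey number.

\begin{theorem}[Chen et al.\ \cite{CG}]
A Chv\'atal--Erd\H{o}s graph with independence number $a$ and order at least $k\cdot r(a+4,a+1)$ has a $2$-factor with exactly $k$ cycles.
\end{theorem}

A theorem of Chiba \cite{Ch} gives the same conclusion for order at least $5k-2$ under the stronger hypothesis $\alpha(G)\le\lceil\kappa(G)/k\rceil$. Tian, Xiong and Yan \cite{TXY} studied $2$-factors with at most two cycles. Minimum degree conditions that turn a Hamiltonian cycle into a $2$-factor with exactly $k$ cycles were obtained in \cite{BJPS,EGGK}. Espuny D\'{\i}az, Gir\~ao, Granet and Kronenberg \cite{EGGK} also raised the opposite question for minimum degree conditions: when does a $2$-factor with many cycles guarantee one with a prescribed smaller number of cycles?

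Our main result answers the corresponding question for Chv\'atal--Erd\H{o}s graphs, up to a lower order term.

\begin{theorem}\label{inter}
Let $G$ be a Chv\'atal--Erd\H{o}s graph of sufficiently large order $n$. Then $G$ has a $2$-factor with exactly $k$ cycles for every integer $k$ with
\[
1\le k\le\mu(G)-n^{0.91}.
\]
\end{theorem}

We shall see that $\mu(G)\ge n/\log n$ for large $n$, so this range extends to $(1-o(1))\mu(G)$. We do not decide whether the remaining values below $\mu(G)$ all occur. The next result replaces $\mu(G)$ by $\nu(G)$.

\begin{theorem}\label{pack}
Let $G$ be a Chv\'atal--Erd\H{o}s graph of sufficiently large order $n$. Then $G$ has a $2$-factor with exactly $k$ cycles for every integer $k$ with
\[
1\le k\le\max\left\{10^{-8}\nu(G),\ \nu(G)-2\alpha(G)-n^{0.91}\right\}.
\]
\end{theorem}

We have not optimized the constants. An example at the end of the paper shows that $10^{-8}$ cannot be replaced by a number larger than $1/2$, and that a loss linear in $\alpha(G)$ is unavoidable in the second term. Theorem \ref{pack} yields Conjecture \ref{conj} with the optimal order of magnitude.

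\begin{theorem}\label{order}
The least integer $f(k)$ with the property in Conjecture \ref{conj} exists for every $k$, and
\[
f(k)=\Theta\left(\frac{k\log k}{\log\log k}\right)\qquad\text{as }k\to\infty .
\]
\end{theorem}

\section{Preliminaries}

Until the end of Section 4, $G$ is a Chv\'atal--Erd\H{o}s graph whose order $n$ exceeds a large absolute constant, and $a=\max\{\alpha(G),2\}$. Hence
\[
\alpha(G)\le a\le\kappa(G)\le\delta(G).
\]
Disjoint means vertex-disjoint. On an oriented path or cycle, $u^+$ and $u^-$ are the successor and the predecessor of $u$, the $i$th successor is $u^{+i}$, and $U^+=\{u^+:u\in U\}$. We write $u\overrightarrow{C}v$ and $u\overleftarrow{C}v$ for the segments of an oriented cycle $C$ that run from $u$ to $v$ forwards and backwards, respectively.

If $F$ has maximum degree at most $2$, then $z(F)$ is the number of its cycles, and $p(F)$ is the number of its path components, including isolated vertices. An integer $k$ is \emph{attained} if $G$ has a $2$-factor with exactly $k$ cycles.

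We use Menger's theorem, the Chernoff--Hoeffding inequalities, and the following classical results.

\begin{itemize}
\item (Tur\'an) A graph $H$ has average degree at least $|V(H)|/\alpha(H)-1$.
\item (P\'osa \cite{Po}) The vertex set of a graph $H$ can be partitioned into at most $\alpha(H)$ cycles, edges and single vertices.
\item (Erd\H{o}s and Gallai \cite{EG}) Any two vertices of a $2$-connected graph $H$ are joined by a path with at least $\delta(H)$ edges.
\item (H\"aggkvist and Thomassen \cite{HT}) Any $b\ge1$ independent edges of a $(b+1)$-connected graph lie on a common cycle.
\item (Corr\'adi and Hajnal \cite{CH}) A graph with at least $3k$ vertices and minimum degree at least $2k$ has $k$ disjoint cycles.
\end{itemize}

\begin{lemma}\label{many}
$\nu(G)\ge\dfrac{n\log\log n}{14\log n}$.
\end{lemma}

\begin{proof}
If $\delta(G)\ge n/\sqrt{\log n}$, apply the Corr\'adi--Hajnal theorem. Otherwise $\alpha(G)<n/\sqrt{\log n}$. By Tur\'an's bound, any $n/2$ or more vertices then contain a subgraph of minimum degree at least $(\log n)^{1/3}+1$. Breadth-first search in this subgraph finds a cycle of length at most $7\log n/\log\log n$. Remove such cycles until fewer than $n/2$ vertices remain.
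\end{proof}

The next lemma is the argument of Chv\'atal and Erd\H{o}s, applied to several cycles at once.

\begin{lemma}\label{complete}
Let $F$ be a nonempty union of disjoint cycles of $G$ that misses $\ell$ vertices. Then $G$ has a $2$-factor $F'$ with
\[
z(F)-\ell\le z(F')\le z(F)\quad\text{and}\quad |E(F)\setminus E(F')|\le2\ell .
\]
\end{lemma}

\begin{proof}
Suppose that $\ell>0$. Orient the cycles, let $H$ be a component of $G-V(F)$, and let $S$ be the set of its neighbors on $F$. If $u,u^+\in S$ for some $u$, replace $uu^+$ by a path through $H$. Otherwise $S$ is a vertex cut, so $|S^+|\ge a$. As $H$ has no neighbor in $S^+$, there is an edge $u^+v^+$ with $u,v\in S$. Replace $uu^+$ and $vv^+$ by $u^+v^+$ and a $(u,v)$-path through $H$. This keeps the number of cycles if $u$ and $v$ are on the same cycle, and lowers it by one otherwise. Each such step deletes at most two edges and gains at least one vertex, so at most $\ell$ steps are needed.
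\end{proof}

A path $P$ of $G$ is a \emph{splitter} if $V(P)$ can be partitioned into a cycle of $G$ and a path of $G$ that has at least three vertices and the same ends as $P$. For example, a path on six pairwise adjacent vertices is a splitter. Making the corresponding replacements one at a time, we obtain the following.
\begin{equation}\label{split}
\begin{minipage}{0.85\textwidth}
If a $2$-factor $F$ contains $j$ disjoint splitters, then all of the integers $z(F),\dots,z(F)+j$ are attained.
\end{minipage}
\end{equation}
Splitters play the role that short chords play in the work on pancyclicity in \cite{DMS,Le}. To construct them, we pass to an expanding subgraph in the manner of Koml\'os and Szemer\'edi \cite{KS}, and link the vertices of a cycle by paths, as in Montgomery's absorbers \cite{Mo}.

\begin{lemma}\label{gadget}
Every subgraph of $G$ with average degree at least $n^{0.02}$ has a cycle of length at most $\log^3n$ that contains a splitter.
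\end{lemma}

\begin{proof}
Inside the given subgraph, choose a subgraph $H$ maximizing $\rho=|E(H)|/h^{1.01}$, where $h=|V(H)|$. Then $\rho\ge n^{0.01}/2$. Comparing $H$ with its vertex-deleted subgraphs gives $\delta(H)\ge|E(H)|/h\ge\rho$. Every set of $s$ vertices with $1\le s\le h/2$ has at least $s/200$ neighbors outside itself in $H$. Indeed, since $1.005^{1.01}<2^{0.01}$, we would otherwise have
\[
|E(H)|\le\rho(1.005s)^{1.01}+\rho(h-s)^{1.01}<\rho h^{1.01}.
\]

Let $|Z|\le\log^3n$. A ball of radius one in $H-Z$ has at least $400|Z|$ vertices. From then on, balls grow by a factor of at least $1+1/400$ until they have more than $h/2$ vertices. So $H-Z$ has diameter $O(\log n)$. Consequently, any two vertices of $H$ are joined by a path of length $O(\log n)$ whose interior is nonempty and avoids any prescribed set of $O(\log^2n)$ vertices.

Among three such paths with the same ends and disjoint interiors, two have lengths of equal parity. They form a cycle $D$ of length $2r=O(\log n)$, where $r\ge2$. Let $M_0$ and $M_1$ be its two perfect matchings. We find a pairing $L$ of $V(D)$ such that, as multigraphs, $M_0\cup L$ is one cycle and $M_1\cup L$ consists of two cycles. Start with $L=M_1$, for which these numbers are $1$ and $r$. While $M_1\cup L$ has more than two cycles, take pairs $xy,x'y'\in L$ from two of them, and replace these pairs by $xx',yy'$ or by $xy',x'y$. Both choices merge the two cycles, and one of the choices keeps $M_0\cup L$ a single cycle.

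Join the pairs of $L$ by paths of length $O(\log n)$ whose interiors are nonempty, disjoint and outside $D$. These paths form one cycle with $M_0$, and two cycles on the same vertex set with $M_1$. The former cycle has length $O(\log^2n)$. Deleting from it an edge of one of the joining paths leaves a splitter.
\end{proof}

\section{Proof of Theorem \ref{inter}}

\begin{proof}[Proof of Theorem \ref{inter}]
Fix $k$ with $1\le k\le\mu(G)-n^{0.91}$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1.} $a\le n^{0.9}$.

\begin{claim}\label{largek}
If $k\ge8a$, then $k$ is attained.
\end{claim}

\begin{proof}
By Tur\'an's bound and Lemma \ref{gadget}, we can greedily choose $7a$ disjoint cycles of length at most $\log^3n$, each containing a splitter. They cover fewer than $n^{0.91}$ vertices. As $k\le\nu(G)-n^{0.91}$, we can add $k-8a$ further disjoint cycles. Apply P\'osa's theorem to the remaining vertices, and add the cycles of the resulting partition. We obtain between $k-a$ and $k$ disjoint cycles that miss at most $2a$ vertices. Lemma \ref{complete} gives a $2$-factor with between $k-3a$ and $k$ cycles that retains at least $3a$ of the splitters. Now use \eqref{split}.
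\end{proof}

In the rest of Case 1, we assume that $k<8a$.

\begin{claim}\label{tiny}
If $a\le n^{0.1}$, then $k$ is attained.
\end{claim}

\begin{proof}
For $i=1,\dots,a$, let $K_i$ be a maximal independent set of $G-\bigcup_{j<i}K_j$, and put $K=\bigcup_iK_i$. Then $a\le|K|\le a^2$, and each vertex outside $K$ has at least $a$ neighbors in $K$. Join every two vertices of $K$ by $a$ internally disjoint paths. We may assume that each interior induces a path, and so has at most $2a$ vertices. The set $K'$ of all vertices used has size at most $2a^6\le2n^{0.6}$.

By Lemma \ref{many}, $G-K'$ contains $k-1$ disjoint cycles. Let $W$ be their vertex set. After fewer than $a$ vertices are deleted from $G-W$, the remaining vertices of $K$ lie in one component, and every other remaining vertex is adjacent to one of them. So $G-W$ is $a$-connected, and it is Hamiltonian by Theorem \ref{ce}.
\end{proof}

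Assume from now on that $a>n^{0.1}$, and put $\eta=10^{-3}$. The next proof uses short connecting paths between the parts of a dominating set. This device comes from work on connectivity under vertex sampling \cite{CGK}; see also \cite{CHS}.

\begin{claim}\label{sample}
There is a set $X$ of $\lceil n^{0.98}\rceil$ vertices such that $\kappa(G-X')\ge(1-\eta)a$ for every $X'\subseteq X$.
\end{claim}

\begin{proof}
Let $q=\lfloor\sqrt a\rfloor$. Independently put each vertex into a set $Y$ with probability $\eta/4$, and otherwise into one of $D_1,\dots,D_q$, chosen uniformly. By Chernoff's bound, we can fix an outcome in which $|Y|\ge\eta n/8$ and every vertex has more than $(1-\eta)a/q$ neighbors in every $D_i$.

Call a pair $(A,B)$ of disjoint nonempty sets \emph{admissible} if no edge joins $A$ to $B$, and $A\cup B=D_i\setminus Z$ for some $i$ and some set $Z$ with $|Z|\le(1-\eta)a/q$. In that case every vertex has a neighbor in $A\cup B$. Since $G[D_i\setminus Z]$ has at most $a$ components, there are at most $q(n+1)^{2\sqrt a}2^a\le4^a$ admissible pairs.

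For an admissible pair, Menger's theorem gives $a$ paths from $A$ to $B$ with disjoint interiors outside $A\cup B$. On each path, take the last inner vertex that has a neighbor in $A$. Either this vertex or the next inner vertex has a neighbor in $B$. Thus we can fix $a$ disjoint \emph{connectors}, each a vertex or an edge, with neighbors in both $A$ and $B$.

Put each vertex of $Y$ into $X$ independently with probability $n^{-0.01}$. For a given admissible pair, the probability that at least $\eta a$ connectors meet $X$ is at most $2^a(2n^{-0.01})^{\eta a}\le8^{-a}$. So we can choose $X$ such that $|X|\ge n^{0.98}$ and, for every admissible pair, more than $(1-\eta)a$ connectors avoid $X$. Shrink $X$ to the required size.

Suppose that $X'\subseteq X$ and that $G-X'$ has a vertex cut $S$ with $|S|<(1-\eta)a$. Choose $i$ with $|S\cap D_i|\le|S|/q$. Then $D_i\setminus S$ meets every component of $G-X'-S$. Let $A$ be its part in one component, and let $B$ be the rest. The pair $(A,B)$ is admissible, and one of its connectors avoids $X\cup S$. This is a contradiction.
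\end{proof}

By Tur\'an's bound and Lemma \ref{gadget}, $G[X]$ contains $\lceil a\log n\rceil$ disjoint splitters. Among any $a+1$ disjoint paths, two have adjacent ends. Hence we can concatenate the splitters into at most $a$ paths in $G[X]$. Keep the $\lfloor\eta a\rfloor$ paths with the most splitters, or all the paths if there are fewer. The kept paths contain at least $\frac12\eta a\log n$ splitters.

Form $G'$ from $G$ by deleting the inner vertices of each kept path and making its ends adjacent. Call the edge between these ends \emph{special}. There are at most $\eta a$ special edges, and they are independent. Also $\alpha(G')\le a$, and $\kappa(G')\ge(1-\eta)a$ by Claim \ref{sample}. By the H\"aggkvist--Thomassen theorem, some cycle of $G'$ contains all special edges. Let $C$ be a longest such cycle, orient it, and put $O=V(G')\setminus V(C)$. Replacing the special edges by the kept paths gives a cycle $\widehat C$ of $G$ that misses exactly $O$.

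\begin{claim}\label{supply}
$\widehat C$ contains at least $2|O|+8a$ disjoint splitters.
\end{claim}

\begin{proof}
If $|O|\le2000a$, the kept paths contain enough splitters. So suppose that $|O|>2000a$, and put
\[
\beta=\alpha(G[O]),\qquad\lambda=\lceil|O|/\beta\rceil>2000.
\]
The graph $G[O]=G'[O]$ has chromatic number at least $\lambda$. A $\lambda$-critical subgraph of it is $2$-connected and has minimum degree at least $\lambda-1$. Let $B$ and $H$ be the block and the component of $G[O]$ that contain this subgraph. Any two vertices of $B$ can be linked to the critical subgraph by two disjoint paths. By the Erd\H{o}s--Gallai theorem, they are therefore joined in $B$ by a path with at least $\lambda$ vertices.

Let $S$ be the set of neighbors of $H$ on $C$. We need the following form of a standard exchange (compare \cite[Claims 1 and 4]{XLZ}). Let $P$ be a path between distinct $u,v\in S$ with nonempty interior in $H$. Suppose that $i,j\ge1$, and that $u\overrightarrow{C}u^{+i}$ and $v\overrightarrow{C}v^{+j}$ are disjoint and contain no special edge. Let $P'$ be a $(u^{+i},v^{+j})$-path whose interior, possibly empty, lies in $O\setminus V(P)$. Then the cycle
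\[
uPv\overleftarrow{C}u^{+i}P'v^{+j}\overrightarrow{C}u
\]
contains all special edges. By the choice of $C$,
\begin{equation}\label{exch}
P\text{ has at most }i+j-2\text{ inner vertices.}
\end{equation}

No non-special edge of $C$ has both ends in $S$, so there is a vertex $w\in V(C)\setminus S$. By \eqref{exch} with $i=j=1$, the vertices $u^+$ for which $u\in S$ and $uu^+$ is not special are independent. Hence $|S|\le(1+\eta)a$.

For $x\in V(B)$, let $H_x$ be the component of $H-E(B)$ containing $x$. As $B$ is a block, these subgraphs are distinct and partition $V(H)$. Let $A_x$ consist of the vertices of $S$ whose neighbors in $H$ all lie in $H_x$, and put $Z=S\setminus\bigcup_xA_x$. Let $U$ consist of $Z$ and one vertex from each nonempty $A_x$. Any two vertices of $U$ have neighbors in two different subgraphs $H_x$. So they are joined by a path with at least $\lambda$ inner vertices, all in $H$.

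We show that $|U|\ge(1-2\eta)a$. If some $A_x$ is empty, then $Z\cup\{y\in V(B):A_y\ne\emptyset\}$ separates $x$ from $w$ in $G'$ and has size $|U|$, which suffices. Otherwise, choose $x$ with $|A_x|\le|S|/|V(B)|\le\eta a$. Then $A_x\cup Z\cup(V(B)\setminus\{x\})$ separates $x$ from $w$ and has size at most $|U|+\eta a$, which again suffices.

The set $U$ divides $C$ into $|U|$ arcs. Call an arc \emph{clean} if it has no special edge and no inner vertex in $S$. Since $|S\setminus U|\le3\eta a$, the number $t$ of clean arcs is at least $(1-6\eta)a$. A clean arc has at least $\lambda$ inner vertices, because otherwise it could be replaced by a longer path through $H$. Its \emph{window} consists of its first $\lfloor\lambda/2\rfloor$ inner vertices. By definition, $H$ has no neighbor in a window. By \eqref{exch}, no edge joins two windows, and no other component of $G[O]$ has neighbors in two windows.

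Let $I_1$ and $I_2$ be the sets of first and second vertices of the windows. Both are independent sets of size $t$. By the choice of $C$, no component of $G[O]$ is adjacent to two consecutive vertices of a window. So each component has no neighbor in at least one of $I_1$ and $I_2$. It follows that $a\ge t+\beta/2$, and therefore
\[
|O|\le\beta\lambda\le12\eta a\lambda=0.012a\lambda .
\]

At most $a-t\le6\eta a$ windows contain two nonadjacent vertices. Thus at least $0.988a$ windows are cliques. They are also cliques in $G$, since no special edge has an end in a window. Each of them provides $\lfloor\lambda/12\rfloor$ disjoint splitters on $\widehat C$. In total we obtain at least $0.07a\lambda\ge2|O|+8a$ splitters.
\end{proof}

By Claim \ref{supply} and Lemma \ref{complete}, $G$ has a Hamiltonian cycle containing $8a$ disjoint splitters. So $k$ is attained by \eqref{split}, and Case 1 is complete.

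\medskip
\noindent\textbf{Case 2.} $a>n^{0.9}$.

\medskip
Let $m=\lceil n^{0.11}\rceil$. We first choose disjoint sets $R_1,\dots,R_m$ of size at most $n^{0.21}$ such that each $G[R_i]$ is connected and every vertex of $G$ has a neighbor in each $R_i$. This can be done greedily. After the earlier sets are deleted, the remaining graph is connected and contains at least $a/2$ neighbors of every vertex of $G$. So its diameter is at most $6n^{0.1}$. With positive probability, $\lceil4n^{0.1}\log n\rceil$ random vertices of it include a neighbor of every vertex of $G$, and we join them by shortest paths. Put $R=\bigcup_iR_i$, so that $|R|\le n^{0.33}$.

A \emph{cover} of a graph is a spanning subgraph of maximum degree at most $2$. A \emph{reduction} of a cover $F$ is a cover $F'$ of the same graph such that
\[
p(F')=p(F)-1,\qquad|E(F)\setminus E(F')|\le8,
\]
and every cycle of $F'$ is a cycle of $F$. A cover with no reduction is \emph{irreducible}.

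In the matchings considered below, the ends of each edge are labelled, say $M=\{u_1y_1,u_2y_2,\dots\}$. A pair $u_iy_i,u_jy_j$ is \emph{good} if $u_iy_j,u_jy_i\in E(G)$, and \emph{bad} otherwise. To \emph{switch} a good pair is to replace it by $u_iy_j,u_jy_i$. We call $M$ \emph{rich} if $|M|\ge0.9a$ and $M$ has at most $10^{-5}a^2$ bad pairs.

The next proof enlarges an independent set of successors in two rounds, in the spirit of Woodall's hopping lemma \cite{Wo}.

\begin{claim}\label{hop}
Let $d\ge0$, let $G_0$ be an induced subgraph of $G$ with $\delta(G_0)\ge a-d$, and let $F$ be an irreducible cover of $G_0$ with $p=p(F)\ge1$. Then $p\le d+\sqrt{6n}$. Moreover, $F$ contains a matching with at least $a-d-6n/p$ edges and at most $da+2n$ bad pairs.
\end{claim}

\begin{proof}
We work in $G_0$. Orient the components of $F$, and let $T$ be the set of first vertices of its paths. Suppose that, in some oriented cover, $u$ is adjacent to the first vertex $x$ of a path not containing $u$. If $u$ has no successor, then adding $ux$ joins two paths. If $u$ has a successor, we may replace $uu^+$ by $ux$. We call this a \emph{shift at $u$}. It makes $u^+$ a first vertex in place of $x$, creates no cycle, and changes the successor of no vertex other than $u$.

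Let $U_1$ be the set of vertices with at least seven neighbors in $T$. They all have successors, as $F$ is irreducible. Put $T_1=T\cup U_1^+$. For every $Y\subseteq T_1$ with $|Y|\le6$, at most six shifts at vertices of $U_1$ produce a cover $F_Y$ in which all members of $Y$ are first vertices. To see this, shift at $y^-$ for each $y\in Y\setminus T$ in turn. Each time, use a neighbor $x\in T\setminus Y$ that has not been used before and is not the first vertex of the current component of $y^-$. At most six members of $T$ are excluded, so such an $x$ exists.

Let $U_2$ be the set of vertices outside $U_1$ with at least three neighbors in $T_1$. Each $v\in U_2$ has a successor. Otherwise, taking three of these neighbors as $Y$ and adding an edge at $v$ to $F_Y$ would give a reduction of $F$.

We show that $T_1\cup U_2^+$ is independent. Suppose that it contains an edge $yy'$. Form $Y$ as follows. Each of $y,y'$ that lies in $T_1$ is put into $Y$. For each of them that lies in $U_2^+$, three neighbors in $T_1$ of its predecessor are put into $Y$. Starting from $F_Y$, shift at these predecessors in turn. Of the three neighbors available for a shift, at most one lies on the same component as the predecessor. At most one more is excluded, because it belongs to $\{y,y'\}$ or was used in the other shift. So the shifts are possible. Now $y$ and $y'$ are first vertices of different paths, and at most eight edges have been deleted. Adding $yy'$ gives a reduction, a contradiction. Hence
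\begin{equation}\label{count}
p+|U_1|+|U_2|\le a.
\end{equation}

Summing degrees over $T$ gives $p(a-d)\le p|U_1|+6n$, so $|U_1|\ge a-d-6n/p$. With \eqref{count}, this yields $p\le d+6n/p$, and thus $p\le d+\sqrt{6n}$.

The sets $U_1$ and $U_1^+$ are disjoint, because $T_1$ is independent and every vertex of $U_1$ has a neighbor in $T$. So $M=\{uu^+:u\in U_1\}$ is a matching. A vertex outside $U_1\cup U_2$ has at most two neighbors in $U_1^+$. By \eqref{count}, the number of edges between $U_1^+$ and $U_1$ is therefore at least
\[
|U_1|(a-d-|U_2|)-2n\ge|U_1|^2-da-2n.
\]
Hence $M$ has at most $da+2n$ bad pairs.
\end{proof}

\begin{claim}\label{finish}
For every cover $F$ of $G-R$, there is a $2$-factor $F^*$ of $G$ with
\[
z(F^*)\le z(F)+1\quad\text{and}\quad|E(F)\setminus E(F^*)|\le8p(F)+n^{0.61}.
\]
\end{claim}

\begin{proof}
Apply reductions for as long as possible. This deletes at most $8p(F)$ edges. By Claim \ref{hop} with $d=|R|$, at most $3\sqrt n$ paths remain.

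We next lower the number of paths to at most $m$, discarding at most $2n^{0.1}$ vertices in each step. Throughout this process, every vertex has at least $0.9a$ neighbors on the current paths and cycles. Suppose that there are $p>m$ paths. Orient all components, let $T$ be the set of first vertices, and let $U$ be the set of current vertices with at least three neighbors in $T$. Then $|U|\ge0.9a-2n/p\ge0.8a$.

All but at most $p$ vertices $u\in U$ are followed on their component by a next vertex $v\in U$, where $v=u$ is allowed on a cycle. The resulting segments have disjoint interiors, so one of them has at most $2n/a\le2n^{0.1}$ inner vertices. Delete its edges and inner vertices. Add edges $ux$ and $vx'$, where $x,x'\in T$ are distinct and were not on the component of $u$. This lowers the number of paths by one and creates no cycle.

When at most $m$ paths remain, discard the trivial ones. Join the others, if there are any, into one cycle, using a different set $R_i$ for each connection. We now have at most $z(F)+1$ disjoint cycles that miss $O(n^{0.6})$ vertices, and we apply Lemma \ref{complete}. Only $O(n^{0.6})$ edges have been deleted after the initial reductions.
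\end{proof}

\begin{claim}\label{switch}
Let $F$ be a $2$-factor of $G$ that contains a rich matching $M$.
\begin{enumerate}
\item[(i)] If $M$ meets at most $a/50$ cycles of $F$, then $z(F)+i$ is attained for all integers $0\le i\le a/20$.
\item[(ii)] If $M$ meets at least $a/100$ cycles of $F$, then $z(F)-i$ is attained for all integers $0\le i\le a/400$.
\end{enumerate}
\end{claim}

\begin{proof}
Switching a good pair whose edges lie on different cycles merges these cycles.

For (i), make such switches for as long as possible, removing the switched edges from $M$. At most $a/50$ switches are made, and at least $0.86a$ edges remain in $M$. Any two of them on different cycles form a bad pair. Hence one cycle contains at least $0.8a$ of them, since otherwise there would be more than $0.02a^2$ bad pairs. For one orientation of this cycle, there are $q=\lceil0.4a\rceil$ edges of $M$ whose ends appear in the order $u_1,y_1,u_2,y_2,\dots,u_q,y_q$.

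These edges form at least $0.079a^2$ good pairs $\{i,j\}$, and the sum $i+j$ takes fewer than $2q$ values. So at least $0.09a+2$ good pairs have the same sum, and these pairs are nested. Ignore the outermost and the innermost pair, and switch the others from the outside inwards. Each switch splits a cycle into two cycles with at least four vertices each. The count starts between $z(F)-a/50$ and $z(F)$, and it increases by one at least $0.09a$ times. This proves (i).

For (ii), choose one edge of $M$ from each cycle that meets $M$. Any $a/200$ or more edges of $M$ include a good pair. So the chosen edges contain at least $a/400$ disjoint good pairs, and we switch these one at a time.
\end{proof}

We return to the given $k$. By Lemma \ref{gadget}, $G-R$ contains $\lceil n^{0.7}\rceil$ disjoint splitters. We concatenate them as follows. While there are more than $m$ paths, choose one end of each. Each chosen end has at least $a/2$ neighbors outside $R$ and the paths. As $ma/2>n$, two of the ends share such a neighbor, and we join their paths through it. We obtain a union $Q$ of at most $m$ disjoint paths containing all the splitters, with
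\[
|V(Q)\cup R|\le d:=\lceil n^{0.71}\rceil .
\]

Let $G_0=G-R-V(Q)$, and let $F_0$ be the restriction to $G_0$ of a $2$-factor with $\mu(G)$ cycles. Then $p(F_0)\le d$ and $z(F_0)\ge\mu(G)-d$. While $z(F_i)\ge k$, let $F_{i+1}$ be a reduction of $F_i$ if one exists. Otherwise, obtain $F_{i+1}$ by deleting one edge from a cycle, and call this step an \emph{opening}. Every step lowers $p+2z$, so the process ends with a cover $F_t$.

Each step deletes at most eight edges, adds at most nine, and creates no cycle. Thus
\[
k-8\le z(F_t)\le k-1\quad\text{and}\quad t\ge(n^{0.91}-d)/8>40d.
\]
By Claim \ref{hop}, $p(F_i)\le2d$ for all $i$. Let $F_i^*$ be the $2$-factor given by Claim \ref{finish} for the cover $F_i\cup Q$. It contains all but at most $8p(F_i)+n^{0.62}\le17d$ edges of $F_i\cup Q$, so
\begin{equation}\label{near}
z(F_i)-17d\le z(F_i^*)\le z(F_i)+1.
\end{equation}

Suppose first that $p(F_t)\le n^{0.65}$. Then at most $9n^{0.65}$ edges of $F_t\cup Q$ are missing from $F_t^*$. Hence $0\le k-z(F_t^*)\le8+9n^{0.65}$, and $F_t^*$ contains at least $n^{0.7}-9n^{0.65}$ disjoint splitters. So $k$ is attained by \eqref{split}.

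Suppose next that $p(F_t)>n^{0.65}$, and put $r=t-40d$. Among the steps from $F_r$ to $F_t$, the reductions outnumber the openings by at most $p(F_r)\le2d$. So there are at least $19d$ openings, and $z(F_r)\ge k-8+19d$. By \eqref{near},
\begin{equation}\label{sandwich}
k-O(d)\le z(F_t^*)\le k\le z(F_r^*)\le k+O(d).
\end{equation}

Let $F_s$ be the cover to which the last opening is applied. Then $r\le s<t$, the cover $F_s$ is irreducible, and $p(F_s)\ge p(F_t)-1$. By Claim \ref{hop}, $F_s$ contains a matching with at least $a-2d$ edges and at most $da+2n$ bad pairs. Both $F_r^*$ and $F_t^*$ contain all but $O(d)$ edges of $F_s$. Since $d=o(a)$ and $n=o(a^2)$, the edges of this matching that lie in both $F_r^*$ and $F_t^*$ form a rich matching $M$.

If $M$ meets at most $a/50$ cycles of $F_t^*$, then $k$ is attained by \eqref{sandwich} and Claim \ref{switch}(i). Suppose that it meets more. As $F_s$ has at least $n-3d$ edges, the $2$-factors $F_r^*$ and $F_t^*$ differ in $O(d)$ edges. So all but $O(d)$ cycles of $F_t^*$ are cycles of $F_r^*$, and $M$ meets at least $a/100$ cycles of $F_r^*$. Then $k$ is attained by \eqref{sandwich} and Claim \ref{switch}(ii). This finishes Case 2.
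\end{proof}

\section{Proof of Theorem \ref{pack}}

\begin{proof}[Proof of Theorem \ref{pack}]
Write $\nu=\nu(G)$ and $\mu=\mu(G)$, and fix $\nu$ disjoint cycles. The uncovered vertices induce a forest, so there are at most $2\alpha(G)$ of them. By Lemma \ref{complete},
\begin{equation}\label{munu}
\mu\ge\nu-2\alpha(G).
\end{equation}
By Lemma \ref{many}, $n^{0.91}=o(\nu)$. In view of Theorem \ref{inter}, it therefore remains to prove that $\mu\ge10^{-7}\nu$. This follows from \eqref{munu} if $\nu\ge4a$. So assume that $\nu<4a$. Then $a>n^{0.9}$, and we may use the set $R$ and Claims \ref{hop}--\ref{switch}, none of which depends on $k$.

At least half of the fixed cycles have length at most $2n/\nu\le\log n$, and at least $\nu/3$ of these avoid $R$. Put $\varepsilon=10^{-6}$. Select each of the latter cycles independently with probability $\varepsilon/2$, and let $W$ be the union of the selected cycles. For each vertex, fix $a$ of its neighbors. By Hoeffding's inequality, the probability that more than $\varepsilon a$ of them lie on $W$ is at most $\exp(-\varepsilon^2a/(2\log n))$. Hence we can choose $W$ so that $z(W)\ge\varepsilon\nu/7$ and the graph $G_0=G-R-V(W)$ has minimum degree at least $a-2\varepsilon a$.

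Let $F$ be an irreducible cover of $G_0$. By Claim \ref{hop}, $p(F)\le3\varepsilon a$. Let $F^*$ be the $2$-factor given by Claim \ref{finish} for $F\cup W$. If $p(F)\le n^{0.65}$, then
\[
\mu\ge z(F^*)\ge\varepsilon\nu/7-9n^{0.65}\ge10^{-7}\nu .
\]
Otherwise, Claim \ref{hop} gives a matching in $F$ with at least $(1-3\varepsilon)a$ edges and at most $2\varepsilon a^2+2n$ bad pairs. At most $25\varepsilon a$ of its edges are missing from $F^*$, so $F^*$ contains a rich matching. Either this matching meets more than $a/50$ cycles, or Claim \ref{switch}(i) applies. In both cases $\mu\ge a/50\ge\nu/200$.
\end{proof}

\section{Proof of Theorem \ref{order}}

\begin{proof}[Proof of Theorem \ref{order}]
By Theorem \ref{pack} and Lemma \ref{many}, a Chv\'atal--Erd\H{o}s graph of large order $n$ has a $2$-factor with exactly $k$ cycles whenever
\[
1\le k\le\frac{10^{-8}\,n\log\log n}{14\log n}.
\]
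So $f(k)$ exists, and $f(k)=O(k\log k/\log\log k)$.

For the lower bound we use Erd\H{o}s's random graphs with few short cycles \cite{Er}. Let $N$ be large, and put $s=\lceil N/\log N\rceil$ and $\ell=\log N/(4\log\log N)$. Consider the random graph on $N$ vertices with edge probability $\pi=(\log N)^2/N$. The expected number of independent sets of size $s$ is at most
\[
\left(\frac{eN}{s}\,e^{-\pi(s-1)/2}\right)^s=o(1).
\]
The expected number of cycles of length at most $\ell$ is at most $\sum_{i\le\ell}(\log N)^{2i}\le2\sqrt N$. Hence there is a graph $J$ on $N$ vertices with $\alpha(J)<s$ and $\nu(J)\le N^{0.6}+N/\ell$.

Let $G$ be the join of $K_s$ and $J$. Then $\alpha(G)<s\le\kappa(G)$ and
\[
\nu(G)\le s+\nu(J)\le\frac{5N\log\log N}{\log N}.
\]
For large $k$ and $N=\lfloor k\log k/(6\log\log k)\rfloor$, the right-hand side is less than $k$. So $G$ has no $2$-factor with $k$ cycles, and $f(k)>N$.
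\end{proof}

The same graph $J$ gives the example announced after Theorem \ref{pack}. Put $h=\lfloor N/3\rfloor$. Let $G$ be the join of $K_h$ with the disjoint union of $J$ and an independent set $I$ of size $h-s$. Then $\alpha(G)\le h\le\kappa(G)$. As $J$ has a matching of size $h$, the graph $G$ has $h$ disjoint triangles, so $\nu(G)\ge h$. A cycle with $j\ge1$ vertices in $I$ has at least $\max\{j,2\}$ vertices in $K_h$. Thus, in any $2$-factor, at most $h/2$ cycles meet $I$, and they cover all but at most $s$ vertices of $K_h$. It follows that $\mu(G)\le h/2+s+\nu(J)=(1/2+o(1))h$.

\end{document}
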